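\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\Bp}{\mathcal{B}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Opposite chambers and $p$-group complexes]{Opposite chambers and the $p$-group complexes of extensions of groups of Lie type}
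\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-Subgroup complexes; spherical buildings; groups of Lie type}
\subjclass[2020]{05E18, 20D30, 20E42, 20G40}

\begin{abstract}
Let $G$ be a finite group with a self-centralising normal subgroup of Lie type in characteristic $p$ and Lie rank $n$. Piterman proved that the $p$-group complex of $G$ has the homotopy type of a wedge of spheres of dimension at most $n$. We give a short proof of this theorem, including the dimensions of the spheres, the homology modules and the sphericity of the Bouc poset. The classification of outer automorphisms of order $p$ and their centralisers is replaced by an argument with opposite chambers that applies to all $p$-subgroups of $G$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The non-trivial elementary abelian $p$-subgroups of a finite group $G$ form a poset $\Ap(G)$, whose order complex is called the $p$-group complex of $G$. For a group of Lie type in characteristic $p$, D.~Quillen \cite{Q} identified this complex up to homotopy with the Tits building, which is a wedge of spheres. Other groups can behave differently: J.~Shareshian \cite{Sh} found torsion in the homology of $\mathcal{A}_3(\Alt_{13})$. K.~I.~Piterman \cite{P1} showed that one still obtains a wedge of spheres when a group of Lie type is extended by automorphisms. In this article we give a short proof of that result.

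We keep the terminology of \cite{P1}. A group of Lie type in characteristic $p$ is the subgroup generated by the $p$-elements in the fixed point group of a Steinberg endomorphism of a simple algebraic group in characteristic $p$. An \emph{$\mathrm{SCNL}_p$-subgroup} of $G$ is a normal subgroup $H$ of this kind with $C_G(H)\leq H$. A \emph{field automorphism} of $H$ is an $\Aut(H)$-conjugate of a power of the standard Frobenius map. The elements of order $p$ generate a subgroup $\Omega_1(G)$. The Bouc poset $\Bp(G)$ consists of the $p$-subgroups $R\neq 1$ with $R=O_p(N_G(R))$.

\begin{theorem}[{\cite[Theorem 1.1]{P1}}]
\label{thm:main}
Let $H$ be an $\mathrm{SCNL}_p$-subgroup of Lie rank $n$ of a finite group $G$.
\begin{enumerate}
\item $\Ap(G)$ has the homotopy type of a wedge of spheres of dimension at most $n$.
\item Suppose that $\F'=\{E\in\Ap(G) : E\cap H=1,\ O_p(C_H(E))=1\}$ is non-empty, and that each of its members is cyclic and induces field automorphisms on $H$. Then $\Bp(\Omega_1(G))$ has dimension $n$ and the homotopy type of a wedge of $n$-spheres.
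\end{enumerate}
\end{theorem}

We also prove the detailed form of the result, \cite[Theorem 5.15]{P1}, which we state in terms of the building $\Delta$ of $H$. The group $G$ acts on $\Delta$ and permutes its $n$ types of vertices. Let $G_0$ be the kernel of the action on types. Put $\eps=1$ if $p$ divides $|G_0:H|$, and $\eps=0$ otherwise. For a $p$-subgroup $P\leq G$, let $r(P)$ be the number of its orbits on types. Call $P$ \emph{split} if it stabilises each member of some pair of opposite chambers. Let $\F_f$ be the set of split subgroups of order $p$ that lie in $G_0$, and $\F_g$ the set of those that do not. Remark \ref{rk:dictionary} matches this notation with that of \cite{P1}.

Below, wedges of spheres are understood up to homotopy. The empty wedge is a point, and any other wedge is called \emph{non-trivial}. We write $\Sigma$ for suspension.

\begin{theorem}
\label{thm:detailed}
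Let $H$ be an $\mathrm{SCNL}_p$-subgroup of Lie rank $n$ of a finite group $G$.
\begin{enumerate}
\item $\Ap(G)\simeq \Ap(G_0)\vee\bigvee_{E\in\F_g}\Sigma\Ap(C_{G_0}(E))$.
\item For every $m\geq 0$, the $\QQ G$-module $\rH_m(\Ap(G),\QQ)$ is isomorphic to
\[ \rH_m(\Ap(G_0),\QQ)\oplus\bigoplus_{E\in\F_g/G}\Ind_{N_G(E)}^G\rH_{m-1}(\Ap(C_{G_0}(E)),\QQ).\]
\item If $\eps=0$ then $\Ap(G_0)=\Ap(H)$. If $\eps=1$ then the inclusions induce a surjection of $\ZZ G$-modules
\[ \bigoplus_{F\in\F_f/G}\Ind_{N_G(F)}^G\rH_{n-1}(\Ap(C_H(F)),\ZZ)\longrightarrow\rH_{n-1}(\Ap(H),\ZZ)\]
with kernel $\rH_n(\Ap(G_0),\ZZ)$.
\item $\Ap(G_0)$ is a non-trivial wedge of spheres of dimension $n-1+\eps$. For $E\in\F_g$, the poset $\Ap(C_{G_0}(E))$ is a non-trivial wedge of spheres of dimension $r(E)-1+\eps$.
\end{enumerate}
\end{theorem}

We take two ideas from \cite{P1}. One is to attach cones in two stages, along $H\leq G_0\leq G$. The other is that apartments become null-homotopic in the cones attached for field automorphisms. For the second stage, \cite{P1} identifies the centralisers of outer automorphisms of order $p$ from \cite[Propositions 4.9.1 and 4.9.2]{GLS}, tabulates their Lie ranks, and applies the first stage to each of them. That proof also uses a replacement poset from \cite{PS}, and it quotes the non-vanishing of homology from \cite{AK} or \cite{PS}. The sequel \cite[Lemma 2.4]{P2} observes that graph automorphisms move the types, but still relies on the centraliser results.

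Our point is that the centralisers need not be identified. For \emph{every} $p$-subgroup $P\leq G$, the fixed set $\Delta^P$ is a wedge of $(r(P)-1)$-spheres, each coming from a $P$-stable pair of opposite chambers. If $\eps=1$, the stabiliser of this pair in $G_0$ has order divisible by $p$. It therefore contains an element of order $p$ commuting with $P$, and the cone of that element fills in the sphere. Hence $\Ap(C_{G_0}(P))$ is always a wedge of spheres of dimension $r(P)-1+\eps$ (Proposition \ref{prop:key}). Theorem \ref{thm:main}(1) follows because $r(E)<n$ whenever $E\not\leq G_0$.

Sections \ref{sec:cones} and \ref{sec:posets} contain the elementary topology that we use, and Section \ref{sec:buildings} describes fixed sets in buildings. Both theorems are proved in Section \ref{sec:main}. We do not discuss the separate results of \cite{P1} on equivariant homotopy types and Euler characteristics.

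\section{Preliminaries on attaching cones}
\label{sec:cones}

All complexes and posets are finite, and a poset is identified with its order complex. Given a complex $X$ and a finite family of non-empty subcomplexes $X_i$, let $X[X_i]_i$ be the result of attaching to $X$ a separate cone over each $X_i$. By the gluing lemma \cite[Lemma 2.1.3]{MaP}, a homotopy equivalence $X\to X'$ that restricts to homotopy equivalences $X_i\to X_i'$ induces a homotopy equivalence $X[X_i]_i\to X'[X'_i]_i$.

For $Y=X[X_i]_i$ we have $Y/X=\bigvee_i\Sigma X_i$. The homology sequence of the pair $(Y,X)$ is therefore a natural exact sequence
\begin{equation}
\label{eq:les}
\cdots\to\rH_m(X)\to\rH_m(Y)\to\bigoplus_i\rH_{m-1}(X_i)\xrightarrow{\ j\ }\rH_{m-1}(X)\to\cdots,
\end{equation}
in which $j$ comes from the inclusions.

\begin{lemma}
\label{lm:cones}
Let $Y=X[X_i]_i$ and $d\geq 1$.
\begin{enumerate}
\item If $\dim X<d$, each $X_i$ is a wedge of $(d-1)$-spheres, and $X\hookrightarrow Y$ is null-homotopic, then $Y$ is a wedge of $d$-spheres.
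\item If $X$ is a wedge of $d$-spheres and each $X_i$ is a wedge of spheres of dimension less than $d$, then $j=0$ and $Y\simeq X\vee\bigvee_i\Sigma X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A null-homotopy makes $Y$ a retract of $Y\cup\Cone(X)\simeq Y/X$, which is a wedge of $d$-spheres. So $Y$ is $(d-1)$-connected. As $\dim Y\leq d$, it is a wedge of $d$-spheres.

(2) Since $X$ is $(d-1)$-connected, each attaching map $X_i\hookrightarrow X$ is null-homotopic. Replacing these maps by constant maps preserves the homotopy type of $Y$ \cite[Proposition 0.18]{H}.
\end{proof}

\section{Homotopy equivalences for \texorpdfstring{$p$}{p}-subgroup posets}
\label{sec:posets}

We use the following classical facts, in which $L$ is any finite group.
\begin{itemize}
\item[(Q1)] If $O_p(L)\neq 1$ then $\Ap(L)$ is contractible \cite[2.1 and 2.4]{Q}.
\item[(Q2)] Let $Z$ be a downward closed subset of a product of posets $X\times X'$. If $\{x' : (x,x')\in Z\}$ is contractible for all $x\in X$, then the projection $Z\to X$ is a homotopy equivalence \cite[1.7]{Q}.
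\item[(Q3)] $\Bp(L)\simeq\Ap(L)$, by \cite{Bo} and \cite[2.1]{Q}.
\end{itemize}
If a $p$-group $P$ acts on a group $K$, then $|C_K(P)|\equiv|K| \pmod p$. Thus
\begin{equation}
\label{eq:count}
p\text{ divides }|K|\quad\Longrightarrow\quad C_K(P)\text{ has a subgroup of order }p.
\end{equation}

The next lemma is the homotopy version of the exact sequence of Segev and Webb \cite{SW}; compare \cite[Section 3]{P1}.

\begin{lemma}
\label{lm:SW}
Let $K\trianglelefteq L$, where $p$ divides $|K|$ and $L/K$ has cyclic Sylow $p$-subgroups. Let $E$ run over the subgroups of order $p$ of $L$ not contained in $K$. There is a homotopy equivalence
\[ \Ap(L)\longrightarrow \Ap(K)\big[\Ap(C_K(E))\big]_E \]
that commutes with all automorphisms of $L$ preserving $K$.
\end{lemma}

\begin{proof}
Let $\N=\{A\in\Ap(L) : A\cap K\neq 1\}$. The remaining members of $\Ap(L)$ embed in $L/K$, so they are exactly the subgroups $E$. These are minimal elements, whence $\Ap(L)=\N[\N_{>E}]_E$. The retraction $\N\to\Ap(K)$ given by $A\mapsto A\cap K$ is a homotopy equivalence, since $A\cap K\leq A$. It restricts to an isomorphism $\N_{>E}\to\Ap(C_K(E))$ with inverse $B\mapsto BE$, and these posets are non-empty by \eqref{eq:count}. Now apply the gluing lemma.
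\end{proof}

\section{A preliminary result on buildings}
\label{sec:buildings}

Let $\Delta$ be a finite building of rank $n\geq1$. We use its standard metric, in which each apartment is the unit sphere of the reflection representation and simplicial automorphisms are isometries. Two points at distance less than $\pi$ are joined by a unique geodesic. It depends continuously on the two points and lies in every apartment containing them. Two opposite chambers lie in a unique apartment. See \cite[Chapters 4 and 12]{AB} and \cite[II.1.4 and II.10A]{BH}.

Let $P$ be a group acting on $\Delta$ with $r$ orbits on types. In the barycentric subdivision, the set $\Delta^P$ of fixed points is the order complex of the poset of non-empty $P$-stable simplices. The type of such a simplex is a union of orbits, so $\dim\Delta^P\leq r-1$.

The following lemma is obtained by taking fixed points in the geodesic proof of the Solomon--Tits theorem. The technique is well known; see \cite{CLT}, \cite[Section 3]{Q} and \cite[Section 2]{Se}.

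\begin{lemma}
\label{lm:ST}
Suppose that $P$ stabilises a chamber $C$, with barycentre $c$. Let $D$ run over the $P$-stable chambers opposite $C$, and let $S_D$ be the apartment containing $C$ and $D$. Then each $S_D^P$ is an $(r-1)$-sphere, and the inclusions define a homotopy equivalence
\[ \bigvee_D S_D^P\longrightarrow\Delta^P,\]
where the wedge is formed at $c$.
\end{lemma}

\begin{proof}
The group $P$ stabilises $S_D$ and acts linearly on it. The vertices of $C$ form a basis that $P$ permutes with $r$ orbits, so $S_D^P$ is an $(r-1)$-sphere.

Let $\Delta_0$ be obtained from $\Delta$ by deleting the interiors of all chambers opposite $C$. Take $x\in\Delta_0$ and an apartment containing $x$ and $C$. The deleted part of this apartment is the set where all simple roots for $C$ are negative. So some simple root $\alpha$ has $\alpha(x)\geq 0$, while $\alpha(c)>0$. Hence $x\neq-c$, and the geodesic from $x$ to $c$ stays in $\Delta_0$.

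Moving along these geodesics contracts $\Delta_0$ to $c$. The contraction commutes with $P$ and preserves every $S_D\cap\Delta_0$. Therefore the subcomplexes $\bigvee_D(S_D\cap\Delta_0)^P$ and $\Delta_0^P$ are contractible. A chamber with a fixed interior point is $P$-stable, so collapsing these subcomplexes turns our map into the identity of $\bigvee_D D^P/(\partial D)^P$.
\end{proof}

\section{Groups of Lie type and main results}
\label{sec:main}

From now on, $G$, $H$, $\Delta$, $G_0$ and $\eps$ are as in the introduction. The group $\Aut(H)$ acts on $\Delta$, and $H$ preserves types. For a simplex $\sigma$, possibly empty, let $H_\sigma$ be its stabiliser and put $U_\sigma=O_p(H_\sigma)$. We recall the standard structure theory.

\begin{itemize}
\item[(L1)] $U_\sigma\neq1$ if and only if $\sigma\neq\emptyset$. The map $C\mapsto U_C$ is a bijection from chambers to Sylow $p$-subgroups of $H$, and $U_C$ is simply transitive on the chambers opposite $C$. So $H$ is transitive on ordered pairs of opposite chambers, with stabilisers of order prime to $p$. See \cite[Sections 2.3 and 2.6]{GLS}.

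\item[(L2)] (Steinberg) The stabiliser in $\Aut(H)$ of the standard ordered pair of opposite chambers is $T\rtimes\Lambda$. Here $T$ is the $p'$-group of diagonal automorphisms, and $\Lambda$ consists of products of standard field and graph automorphisms. The type-preserving subgroup of $T\Lambda$ is $T\Phi$, where $\Phi$ is the cyclic group generated by the Frobenius map, and $\Lambda/\Phi$ embeds in $\Sym_3$.

If $\Lambda$ is not cyclic, then $H$ is an untwisted group over a field $\mathbb{F}_q$ with one root length, and $\Lambda\leq\Phi\times\Gamma$. In this case $\Phi=\Aut(\mathbb{F}_q)$ acts on the parameters $t$ of the root elements $x_\alpha(t)$, and a diagram symmetry $\gamma\in\Gamma$ acts by $x_\alpha(t)\mapsto x_{\gamma\alpha}(\pm t)$. See \cite[Theorems 2.5.1, 2.5.12 and 2.5.14]{GLS}.

\item[(L3)] (Borel--Tits) $\Bp(H)=\{U_\sigma : \sigma\neq\emptyset\}$. Also, in an apartment containing $\sigma\neq\emptyset$, each root group $X_\alpha$ is a non-trivial $p$-group. It lies in $U_\sigma$ if $\alpha$ is positive on the interior of $\sigma$, and it meets $U_\sigma$ trivially otherwise. See \cite[Sections 2.6 and 3.1]{GLS}.
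\end{itemize}
Neither (L3) nor the second paragraph of (L2) is needed for Theorem \ref{thm:main}(1).

We have $\Aut(H)=\Inn(H)T\Lambda$, and $G/H$ embeds in $\Out(H)$ because $C_G(H)\leq H$. Consequently
\begin{equation}
\label{eq:quotients}
\begin{gathered}
G_0/H\text{ has a normal $p'$-subgroup with cyclic quotient,}\\
\text{and }G/G_0\text{ embeds in }\Sym_3.
\end{gathered}
\end{equation}
In particular, both quotients have cyclic Sylow $p$-subgroups.

We begin with Quillen's comparison of $\Ap(H)$ and $\Delta$ \cite[Theorem 3.1]{Q}, carried out in the presence of a $p$-group of operators.

\begin{lemma}
\label{lm:compare}
Let $P\leq G$ be a $p$-subgroup, possibly trivial.
\begin{enumerate}
\item $\Delta^P$ is a wedge of $(r(P)-1)$-spheres, which is non-trivial if and only if $P$ is split. If $P$ is split then $P\cap H=1$.
\item Let $Z_P=\{(A,\sigma)\in\Ap(C_H(P))\times\Delta^P : A\leq H_\sigma\}$. Both projections
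\[ \Ap(C_H(P))\longleftarrow Z_P\longrightarrow\Delta^P \]
are homotopy equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $P$ normalises a Sylow $p$-subgroup of $H$, so it stabilises a chamber $C$. If $P$ is split, we choose $C$ with a $P$-stable opposite. Now apply Lemma \ref{lm:ST}. The last assertion follows from (L1).

(2) Since $H$ preserves types, $Z_P$ is downward closed. The fibre over $A$ is $\Delta^{PA}$. It is contractible by (1), as $PA\cap H\neq1$. The fibre over $\sigma$ is $\Ap(C_{H_\sigma}(P))$. It is contractible by (Q1), as $C_{U_\sigma}(P)$ is a normal $p$-subgroup of $C_{H_\sigma}(P)$ and is non-trivial by \eqref{eq:count}. So (Q2) applies to both projections.
\end{proof}

\begin{lemma}
\label{lm:frattini}
Let $H\leq L\leq G$ with $p$ dividing $|L:H|$. Let $P\leq N_G(L)$ be a $p$-subgroup stabilising each of two opposite chambers $C$ and $D$. Then $C_L(P)$ has a subgroup $F\not\leq H$ of order $p$ that stabilises $C$ and $D$.
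\end{lemma}

\begin{proof}
Let $M$ be the stabiliser of $(C,D)$ in $L$. By (L1) we have $L=HM$, so $p$ divides $|M|$. As $P$ normalises $M$, \eqref{eq:count} gives a subgroup $F\leq C_M(P)$ of order $p$. Finally, $M\cap H$ is a $p'$-group, so $F\not\leq H$.
\end{proof}

The next proposition is the main step.

\begin{proposition}
\label{prop:key}
For every $p$-subgroup $P\leq G$, the poset $\Ap(C_{G_0}(P))$ is a wedge of spheres of dimension $r(P)-1+\eps$. It is contractible if $P$ is not split.
\end{proposition}

\begin{proof}
If $\eps=0$ then $\Ap(C_{G_0}(P))=\Ap(C_H(P))$, and Lemma \ref{lm:compare} gives the result. Assume that $\eps=1$, and put $r=r(P)$. Let $F$ run over the subgroups of order $p$ of $C_{G_0}(P)$ not contained in $H$. By \eqref{eq:quotients}, Lemma \ref{lm:SW} applies to $C_H(P)\trianglelefteq C_{G_0}(P)$. Since $Z_{PF}\subseteq Z_P$, Lemma \ref{lm:compare}(2) and the gluing lemma then give
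\[ \Ap(C_{G_0}(P))\simeq\Ap(C_H(P))\big[\Ap(C_H(PF))\big]_F\simeq Z_P[Z_{PF}]_F\simeq\Delta^P[\Delta^{PF}]_F. \]
Call the last complex $Y$. Each $F$ preserves types, so $r(PF)=r$ and $\Delta^{PF}$ is a wedge of $(r-1)$-spheres. Also $\dim\Delta^P<r$. By Lemma \ref{lm:cones}(1), it suffices to show that $\Delta^P\hookrightarrow Y$ is null-homotopic.

Choose any $P$-stable chamber $C$, and consider the equivalence $\bigvee_D S_D^P\to\Delta^P$ of Lemma \ref{lm:ST}. For each $D$, Lemma \ref{lm:frattini} with $L=G_0$ provides some $F$ stabilising $C$ and $D$. This $F$ stabilises $S_D$ and fixes the vertices of $C$, so it fixes $S_D$ pointwise. Thus $S_D^P\subseteq\Delta^{PF}$, and $S_D^P$ contracts to the base point inside the cone over $\Delta^{PF}$. Hence $\bigvee_D S_D^P\to Y$ is null-homotopic, and so is $\Delta^P\hookrightarrow Y$.

If $P$ is not split, then neither is any $PF$. In that case $\Delta^P$ and all the $\Delta^{PF}$ are contractible, and therefore so is $Y$.
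\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and Theorem \ref{thm:detailed}(1)--(3)]
By \eqref{eq:quotients} and Lemma \ref{lm:SW},
\[ \Ap(G)\simeq\Ap(G_0)\big[\Ap(C_{G_0}(E))\big]_E, \]
where $E$ runs over the subgroups of order $p$ not contained in $G_0$. Proposition \ref{prop:key} with $P=1$ shows that $\Ap(G_0)$ is a wedge of spheres of dimension $d=n-1+\eps\leq n$. Each $E$ moves some type, so $r(E)<n$. By the same proposition, $\Ap(C_{G_0}(E))$ is a wedge of spheres of dimension less than $d$, and it is contractible unless $E\in\F_g$. If any $E$ exists then $n\geq2$, so $d\geq1$. Lemma \ref{lm:cones}(2) now gives Theorem \ref{thm:detailed}(1), and with it Theorem \ref{thm:main}(1).

The corresponding sequence \eqref{eq:les} is $G$-equivariant and has $j=0$. Over $\QQ$ its short exact pieces split by Maschke's theorem, which proves Theorem \ref{thm:detailed}(2).

Part (3) is clear if $\eps=0$. If $\eps=1$, take the $G$-equivariant sequence \eqref{eq:les} given by Lemma \ref{lm:SW} for $H\trianglelefteq G_0$. By Lemma \ref{lm:compare}, only the subgroups in $\F_f$ contribute to the direct sum, and $\rH_n(\Ap(H))=0$. By Proposition \ref{prop:key}, $\rH_{n-1}(\Ap(G_0))=0$. This proves (3).
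\end{proof}

Next we show that spheres of the stated dimensions do occur.

\begin{proof}[Proof of Theorem \ref{thm:detailed}(4)]
Let $P=1$ or $P\in\F_g$. By Proposition \ref{prop:key}, we need only show that $\Ap(C_{G_0}(P))$ is not contractible. For $\eps=0$ this follows from Lemma \ref{lm:compare}, so let $\eps=1$. Take $P$-stable opposite chambers $C_+$ and $C_-$. By Lemma \ref{lm:frattini}, some $F_1\leq C_{G_0}(P)$ of order $p$ stabilises both.

\smallskip\noindent
\textbf{Claim.} $F_1$ moves some $P$-stable chamber $C$.
\smallskip

Granting the claim, use this chamber $C$ in the proof of Proposition \ref{prop:key}. The subgroups $F$ chosen there stabilise $C$, so they differ from $F_1$. Hence the map
\[ j:\bigoplus_F\rH_{r-1}(\Delta^{PF})\longrightarrow\rH_{r-1}(\Delta^P) \]
is surjective even without the summand for $F_1$. That summand is non-zero because $PF_1$ is split. So $j$ is not injective, and $\rH_r(Y)\neq0$ by \eqref{eq:les}.

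We now prove the claim. By the simple transitivity in (L1), an automorphism stabilising all chambers centralises every Sylow $p$-subgroup of $H$, and so centralises $H$. As $C_G(H)\leq H$ and $F_1\not\leq H$, this settles the case $P=1$.

Let $P\in\F_g$ and $U=U_{C_+}$. The injection $u\mapsto uC_-$ is $PF_1$-equivariant, so it is enough to show that $C_U(P)\not\leq C_U(F_1)$. The group $PF_1$ is elementary abelian of order $p^2$, and it embeds in $\Aut(H)$ since it meets $H$ trivially. By (L1), (L2) and Sylow's theorem, we may conjugate in $\Aut(H)$ so that $(C_+,C_-)$ is the standard pair and $PF_1\leq\Lambda$. Then $\Lambda$ is not cyclic. In the notation of (L2), we have $q=q_0^p$ and $F_1=\gen{f}$ with $f:t\mapsto t^{q_0}$. Moreover $P$ is $\gen{\gamma}$ or $\gen{\gamma f}$ for some $\gamma\in\Gamma$ of order $p$.

In the first case, $\gamma$ acts on the highest root group by a sign whose $p$-th power is $1$ in $\mathbb{F}_q$. So $\gamma$ centralises this root group, whereas $f$ does not. In the second case, $C_U(f)$ and $C_U(\gamma f)$ are the standard Sylow $p$-subgroups of the untwisted and the twisted group over $\mathbb{F}_{q_0}$. Both have order $q_0^N$, where $N$ is the number of positive roots \cite[Section 2.2]{GLS}. If $\alpha$ is a simple root moved by $\gamma$, then $x_\alpha(1)$ lies in $C_U(f)$ but not in $C_U(\gamma f)$. So neither group contains the other.
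\end{proof}

It remains to treat the Bouc poset.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put $K=\Omega_1(G)$. Field automorphisms preserve types, so all members of $\F'$ lie in $G_0$. As $\F'\neq\emptyset$, we get $\eps=1$.

Let $x\in G\setminus H$ have order $p$. Lemma \ref{lm:frattini}, with $L=H\gen{x}$ and $P=1$, gives a split subgroup $E$ of order $p$ with $HE=H\gen{x}$. By Lemma \ref{lm:compare} and (Q1) we have $O_p(C_H(E))=1$. Thus $E\in\F'$, and $x\in G_0$. This shows that $K\leq G_0$. By (Q3) and Theorem \ref{thm:detailed}(4), $\Bp(K)\simeq\Ap(K)=\Ap(G_0)$ is a non-trivial wedge of $n$-spheres. So it suffices to prove that $\dim\Bp(K)\leq n$.

First, each $R\in\Bp(K)$ satisfies $R\cap H=K\cap U_\sigma$ for some simplex $\sigma$, possibly empty. To see this, put $Q_0=R\cap H$ and $Q_{i+1}=O_p(N_H(Q_i))$. By (L3), this increasing sequence ends at some $U_\sigma$. The group $N_K(R)$ normalises every $Q_i$, and hence $V=K\cap U_\sigma$. So $N_{VR}(R)$ is a normal $p$-subgroup of $N_K(R)$, and therefore equals $R$. Since $VR$ is a $p$-group, this forces $V\leq R$, and so $V=R\cap H$.

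Second, $K\cap U_\sigma\leq U_\tau$ implies $\sigma\subseteq\tau$. Indeed, $K$ meets every non-trivial $p$-subgroup of $G$ non-trivially. We may assume that $\sigma\neq\emptyset$, and then $\tau\neq\emptyset$. In an apartment containing both simplices, (L3) shows that every root positive on the interior of $\sigma$ is positive on the interior of $\tau$. This says that $\sigma$ is a face of $\tau$.

Hence $\sigma=\sigma(R)$ is determined by $R\cap H$, and it grows strictly when $R\cap H$ does. Writing $|\sigma|$ for the number of vertices, it follows that
\[ R\longmapsto|\sigma(R)|+\log_p|RH/H| \]
is a strictly increasing function from $\Bp(K)$ to the positive integers. Finally, $KH/H$ is generated by elements of order $p$, so $p^2$ does not divide its order, by \eqref{eq:quotients}. The function is therefore bounded by $n+1$, and $\dim\Bp(K)\leq n$.
\end{proof}

\begin{remark}
\label{rk:dictionary}
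We check that Theorem \ref{thm:detailed} gives \cite[Corollary 1.2 and Theorem 5.15]{P1}. By (L2), $G_0$ is the preimage of $\Inn(H)T\Phi$, which is called $G_{df}$ there. By (L1), (L2) and Sylow's theorem, a subgroup of order $p$ induces field automorphisms if and only if it is split and preserves types. So the two meanings of $\F_f$ agree. By Lemmas \ref{lm:compare}(1) and \ref{lm:frattini}, $\F_f\neq\emptyset$ if and only if $\eps=1$.

In \cite{P1}, the set $\F_g$ consists of the subgroups $E\notin\F_f$ of order $p$ with $O_p(C_H(E))=1$. It contains our $\F_g$, by Lemma \ref{lm:compare} and (Q1). The statements there are phrased in terms of the Lie rank $m_E$ of $O^{p'}(C_H(E))$. They thus presuppose that this group is of Lie type in characteristic $p$, which is true by \cite[Propositions 4.9.1 and 4.9.2]{GLS}; we need this fact only to interpret $m_E$. Lemma \ref{lm:compare}, applied to that group with $P=1$, shows that $\Ap(C_H(E))$ is a non-trivial wedge of $(m_E-1)$-spheres. The same lemma, applied to $H$ with $P=E$, then shows that $E$ is split and that $m_E=r(E)$. So the two meanings of $\F_g$ agree as well.

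Finally, the introduction of \cite{P1} puts $m_E^*=m_E$ if $E$ centralises a member of $\F_f$, and $m_E^*=m_E-1$ otherwise. (The arXiv statement of Theorem 5.15 interchanges these two cases.) By Lemma \ref{lm:frattini}, the first case holds for every $E\in\F_g$ as soon as $\F_f\neq\emptyset$. Hence $m_E^*=r(E)-1+\eps$.
\end{remark}

\begin{thebibliography}{MaP}

\bibitem[AB]{AB} P. Abramenko, K.~S. Brown. \textit{Buildings}, Graduate Texts in Mathematics 248, Springer, New York, 2008.

\bibitem[AK]{AK} M. Aschbacher, P.~B. Kleidman. \textit{On a conjecture of Quillen and a lemma of Robinson}, Arch. Math. (Basel) \textbf{55} (1990), 209--217.

\bibitem[Bo]{Bo} S. Bouc. \textit{Homologie de certains ensembles ordonn\'es}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 49--52.

\bibitem[BH]{BH} M.~R. Bridson, A. Haefliger. \textit{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, Berlin, 1999.

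\bibitem[CLT]{CLT} C.~W. Curtis, G.~I. Lehrer, J. Tits. \textit{Spherical buildings and the character of the Steinberg representation}, Invent. Math. \textbf{58} (1980), 201--210.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons, R. Solomon. \textit{The classification of the finite simple groups, Number 3}, Mathematical Surveys and Monographs 40.3, Amer. Math. Soc., Providence, RI, 1998.

\bibitem[H]{H} A. Hatcher. \textit{Algebraic topology}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem[MaP]{MaP} J.~P. May, K. Ponto. \textit{More concise algebraic topology}, Univ. Chicago Press, Chicago, IL, 2012.

\bibitem[P1]{P1} K.~I. Piterman. \textit{Spherical $p$-group complexes arising from finite groups of Lie type}, Algebr. Geom. Topol. \textbf{26} (2026), 791--824. Numbering as in arXiv:2403.07489.

\bibitem[P2]{P2} K.~I. Piterman. \textit{Components in characteristic $p$ and Quillen's conjecture}, preprint (2026), arXiv:2607.27500.

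\bibitem[PS]{PS} K.~I. Piterman, S.~D. Smith. \textit{Some results on Quillen's conjecture via equivalent-poset techniques}, J. Comb. Algebra (2024), doi:10.4171/JCA/95.

\bibitem[Q]{Q} D. Quillen. \textit{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[SW]{SW} Y. Segev, P.~J. Webb. \textit{Extensions of $G$-posets and Quillen's complex}, J. Austral. Math. Soc. Ser. A \textbf{57} (1994), 60--75.

\bibitem[Se]{Se} J.-P. Serre. \textit{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp. 932, Ast\'erisque \textbf{299} (2005), 195--217.

\bibitem[Sh]{Sh} J. Shareshian. \textit{Hypergraph matching complexes and Quillen complexes of symmetric groups}, J. Combin. Theory Ser. A \textbf{106} (2004), 299--314.

\end{thebibliography}

\end{document}
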